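\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chev}{\operatorname{Chev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of non-Abelian expansion for congruence KMS complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oppenheim and Valentiner-Branth proved that congruence KMS complexes of classical type, over a large field of odd characteristic $p$, are $1$-coboundary expanders for every coefficient group without $p$-torsion. Most of their proof is a type-by-type construction of cone functions in the links.

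We give a short proof with no cone functions, no induction on the rank and no distinction between types. Over a field with $q$ elements, a link is obtained from a spherical building by discarding an $O(1/q)$ fraction of the chambers at each remaining face. We show that this lowers the coboundary expansion by only $O(1/q)$. The proof also covers the types $E_6,E_7,E_8$ and $F_4$.
\end{abstract}

\section{Introduction}

Label the oriented edges of a simplicial complex by elements of a group $\Lambda$, not necessarily Abelian. If the labels are the ratios of some labelling of the vertices, then they multiply to $1$ around every triangle. The complex is a $1$-coboundary expander over $\Lambda$ if a robust converse holds: a labelling that fails on few triangles is proportionally close to one that comes from the vertices (see Section~\ref{subsec:hdx}). This property is used in agreement testing, and families of bounded degree that have it are hard to find. The first ones came from symplectic buildings \cite{BLM,DDL} and from coset complexes over $\operatorname{SL}_{n+1}(\mathbb F_p[t])$ \cite{KOW}.

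Grave de Peralta and Valentiner-Branth \cite{GV} attached a finite coset complex $X(\mathring\Phi,K,f)$ to a root system $\mathring\Phi$, a finite field $K$ and an irreducible polynomial $f\in K[t]$ (see Section~\ref{subsec:kms}). Oppenheim and Valentiner-Branth named these \emph{congruence KMS complexes} and proved the following theorem for the types $A_n,B_n,C_n$ and $D_n$ \cite[Theorem 1.1 and Corollary 5.3]{OVb}. The purpose of this paper is to give a simpler proof.

\begin{theorem}\label{thm:main}
For every $n\geq 3$ there are $q_0\in\mathbb N$ and $\varepsilon>0$ with the following property. Let $\mathring\Phi$ be an irreducible root system of rank $n$, let $K$ be a finite field of characteristic $p\neq2$ with $|K|\geq q_0$, and let $\Lambda$ be a group with no element of order $p$. Then $X(\mathring\Phi,K,f)$ is a $(\Lambda,\varepsilon)$ $1$-coboundary expander for every irreducible $f\in K[t]$ of degree at least $2$.

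If $f_s$ are such polynomials and $\deg f_s\to\infty$, then $\{X(\mathring\Phi,K,f_s)\}_s$ is a family of $1$-coboundary expanders with $\Lambda$ coefficients.
\end{theorem}

As in \cite{OVb}, the proof has two independent parts:
\begin{itemize}
\item every $1$-cocycle is a coboundary;
\item the links are coboundary expanders, so that a cochain failing on few triangles is close to a cocycle.
\end{itemize}
We prove both parts in full and use no result proved in \cite{OVb} or in its Abelian predecessor \cite{OVa}. Besides textbook facts on buildings, we quote the local-to-global theorem of Dikstein and Dinur, Steinberg's presentation of the finite Chevalley groups, and the basic structure of KMS complexes from \cite{GV}. All three are also quoted in \cite{OVb}. They are stated in Section~\ref{sec:prelim}.

\subsection{Vanishing of the first cohomology}

The first part is the following statement.

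\begin{theorem}[See Theorem \ref{thm:vanishing}]
Let $\mathring\Phi$ have rank at least $3$, and let $K$ have odd characteristic $p$ and at least $5$ elements. If $\Lambda$ has no element of order $p$, then $H^1(X(\mathring\Phi,K,f),\Lambda)$ is trivial.
\end{theorem}

Here the strategy is that of \cite{KOW,OVb}: a congruence kernel is generated by elements of order $p$, and so has no non-trivial homomorphism to $\Lambda$. We only shorten its execution. The proof of \cite[Theorem 3.6]{OVb} uses relative Steinberg groups, the four lemma, a twist by root heights and a comparison of orders. We replace these by lifting Steinberg's generators to the ideal $tK[t]$.

\subsection{Non-Abelian cosystolic expansion}

The main simplification is in the second part. A vertex link is an \emph{opposite complex} $\Delta^0$, formed by the chambers of a spherical building $\Delta$ that are opposite a fixed chamber. We prove the following bound.

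\begin{theorem}[See Theorem \ref{thm:opposite}]
Let $\Delta$ be the building of a Chevalley group of rank $r\geq3$ over $\mathbb F_q$, possibly reducible, with Weyl group $W$. For every group $\Lambda$,
\[
h^1_{\cb}(\Delta^0,\Lambda)\ \geq\ \frac{1}{\binom r3|W|}-\frac{3|W|}{q}.
\]
\end{theorem}

The idea is to work in $\Delta$, where there are apartments to average over. Take a cochain on $\Delta^0$, change it by a vertex labelling so that its support is as small as possible, and extend it to $\Delta$ by the identity element. Each new failing triangle contains an edge of the support, and only an $O(1/q)$ fraction of the chambers through such an edge are new. The error is therefore $O(1/q)$ \emph{times the size of the support}, and the expansion of $\Delta$ absorbs it.

This compares with earlier work as follows.
\begin{itemize}
\item In \cite{OVa,OVb}, loops are contracted inside $\Delta^0$ itself, by a quantitative version of Abramenko's filtrations \cite{Abr}. This needs cone functions for joins and for adding vertices, an induction over auxiliary classes of complexes, and separate arguments for the types $A$, $C$ and $D$. Section~\ref{sec:opposite} below replaces all of these steps.
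\item The construction of $\mathbb F_2$-coboundary expanders of every dimension in \cite{OAI} takes the cone functions of \cite{OVa} as an input. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV} prove polynomial swap coboundary expansion in type $A$, using Dehn functions. Marchionna \cite{Mar26} proves rational acyclicity of opposite complexes in all types, by a spectral method.
\item Averaging over apartments is due to Gromov \cite{Gro} and to Lubotzky, Meshulam and Mozes \cite{LMM}. Non-Abelian bounds for various buildings appear in \cite{DM,DD,DDL,BLM}. Lemma~\ref{lem:building} is their method, and we claim no novelty for it.
\item The new step is Lemma~\ref{lem:deletion}, which passes from a complex to a locally dense subcomplex. The nearest result we know is that of Dotterrer and Kahle \cite{DK}, in which \emph{random} subcomplexes inherit expansion from the ambient complex.
\end{itemize}

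\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the quoted results. Section~\ref{sec:vanishing} proves the vanishing of the first cohomology, and Section~\ref{sec:opposite} proves the expansion of opposite complexes. Section~\ref{sec:cosystolic} deduces cosystolic expansion and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{High-dimensional expanders}\label{subsec:hdx}

Let $Y$ be a finite pure $n$-dimensional simplicial complex, and let $Y(k)$ be its set of $k$-faces. We call the $n$-faces \emph{chambers} and write $m_Y(\sigma)$ for the number of chambers containing a face $\sigma$. The \emph{weight} of $\sigma\in Y(k)$ is
\[
\frac{m_Y(\sigma)}{\binom{n+1}{k+1}|Y(n)|}.
\]
This is the probability of obtaining $\sigma$ by choosing a uniform chamber and then a uniform $k$-face of it. The link $\lk(\sigma)$ consists of the faces $\tau$ disjoint from $\sigma$ with $\sigma\cup\tau\in Y$.

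We call $Y$ a \emph{$\lambda$-spectral expander} if it is connected and the weighted random walk on its $1$-skeleton has second largest eigenvalue at most $\lambda$. It is a \emph{$\lambda$-local spectral expander} if this holds for $Y$ and for all its links of positive dimension.

Let $\Lambda$ be any group. A $0$-cochain is a map $\psi\colon Y(0)\to\Lambda$. A $1$-cochain is a map $\phi$ from the oriented edges to $\Lambda$ with $\phi(v,u)=\phi(u,v)^{-1}$. Put
\[
d\psi(u,v)=\psi(u)\psi(v)^{-1},\qquad
d\phi(v_0,v_1,v_2)=\phi(v_0,v_1)\,\phi(v_1,v_2)\,\phi(v_2,v_0).
\]
A triangle is \emph{violated} by $\phi$ if $d\phi\neq1$ on it; this does not depend on the order of its vertices. We write $B^0$ for the constant $0$-cochains, $B^1$ for the \emph{coboundaries} $d\psi$, and $Z^1\supseteq B^1$ for the \emph{cocycles}, that is, the $1$-cochains violating no triangle. The cohomology $H^1(Y,\Lambda)$ is \emph{trivial} if $Z^1=B^1$.

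The distance between two cochains is the total weight of the faces on which they differ. The support $\supp\phi$ is the set of faces on which $\phi\neq1$, and $\|\phi\|$ is its weight. Likewise $\|d\phi\|$ is the weight of the violated triangles. We add a subscript when the complex must be specified.

\begin{definition}
For $k=0,1$, let $h^k_{\cb}(Y,\Lambda)$ be the supremum of all $h$ such that $\|d\phi\|\geq h\dist(\phi,B^k)$ for every $k$-cochain $\phi$. Define $h^1_{\cs}(Y,\Lambda)$ in the same way, with $Z^1$ in place of $B^1$.

The complex $Y$ is a \emph{$(\Lambda,\varepsilon)$ $1$-coboundary expander} if $h^0_{\cb}(Y,\Lambda)\geq\varepsilon$ and $h^1_{\cb}(Y,\Lambda)\geq\varepsilon$. A \emph{family of $1$-coboundary expanders with $\Lambda$ coefficients} is a sequence of such complexes with a common $\varepsilon>0$, in which the number of vertices tends to infinity and the number of chambers at a vertex is bounded.
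\end{definition}

The $0$-cochains act on the $1$-cochains by $(\psi.\phi)(u,v)=\psi(u)\phi(u,v)\psi(v)^{-1}$. This action preserves distances and the set of violated triangles, and $B^1$ is the orbit of the trivial cochain. Distances take only finitely many values, so every orbit contains a \emph{minimal} cochain, meaning one with $\|\phi\|=\dist(\phi,B^1)$.

In degree $0$, expansion follows from the easy half of Cheeger's inequality.

\begin{lemma}\label{lem:cheeger}
If $Y$ is a $\lambda$-spectral expander with $\lambda<1$, then $h^0_{\cb}(Y,\Lambda)\geq1-\lambda$.
\end{lemma}

\begin{proof}
Let $\psi$ be a $0$-cochain, and let $p_c$ be the weight of $\psi^{-1}(c)$. A random oriented edge leaves $\psi^{-1}(c)$ with probability at least $(1-\lambda)p_c(1-p_c)$. Summing over $c$ gives $\|d\psi\|\geq(1-\lambda)(1-\max_c p_c)=(1-\lambda)\dist(\psi,B^0)$.
\end{proof}

In degree $1$ we use the local-to-global theorem of Dikstein and Dinur, which builds on \cite{KKL,EK}.

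\begin{theorem}[{\cite[Theorem 1.2 of the arXiv version, with $k=1$]{DD}}]\label{thm:DD}
Let $Y$ be a $\lambda$-local spectral expander of dimension at least $3$, let $\Lambda$ be a group and let $\beta>0$. Suppose that $h^1_{\cb}(\lk(v),\Lambda)\geq\beta$ for every vertex $v$, and that $h^0_{\cb}(\lk(\tau),\Lambda)\geq\beta$ for every edge $\tau$. Then
\[
h^1_{\cs}(Y,\Lambda)\geq\frac{\beta^2}{24}-e\lambda ,
\]
where $e$ is Euler's number.
\end{theorem}

\subsection{Chevalley groups and buildings}

For a reduced crystallographic root system $\Psi$ and a commutative ring $R$, let $\chev_\Psi(R)$ be the simply connected Chevalley group. Its root elements $x_\alpha(a)$, for $\alpha\in\Psi$ and $a\in R$, satisfy
\begin{equation}\label{eq:relations}
x_\alpha(a)x_\alpha(b)=x_\alpha(a+b),\qquad
[x_\alpha(a),x_\beta(b)]=\prod_{\substack{i,j>0\\ i\alpha+j\beta\in\Psi}}x_{i\alpha+j\beta}\bigl(C^{\alpha,\beta}_{ij}a^ib^j\bigr)\quad(\beta\neq\pm\alpha).
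\end{equation}
The product is taken in a fixed order, and the integers $C^{\alpha,\beta}_{ij}$ do not depend on $R$.

\begin{theorem}[{Steinberg \cite[Chapter 6, Theorem 9]{Ste}}]\label{thm:steinberg}
If $\Psi$ is irreducible of rank at least $2$ and $F$ is a finite field, then the generators $x_\alpha(a)$ and the relations \eqref{eq:relations} form a presentation of $\chev_\Psi(F)$.
\end{theorem}

Now let $\Psi$ have rank $r$, possibly reducible. Let $(W,S)$ be its Weyl group, with length function $\ell$. For $J\subseteq S$, let $w_J$ be the longest element of $W_J=\langle J\rangle$.

The \emph{building} $\Delta$ of $\chev_\Psi(\mathbb F_q)$ is a finite pure complex of dimension $r-1$. Its chambers are the cosets of the Borel subgroup $B$, and its faces of cotype $J$ are the cosets of the parabolic subgroup $P_J=BW_JB$. The \emph{opposite complex} $\Delta^0$ consists of the chambers contained in $Bw_SB$, together with their faces. We use the following standard facts; see \cite[Chapters 4 and 6]{AB} and \cite[Chapter 8]{Car}.

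\begin{fact}\label{fact:building}
\leavevmode
\begin{enumerate}
\item Any two chambers of $\Delta$ lie in a common \emph{apartment}, a subcomplex that is a triangulated $(r-1)$-sphere with $|W|$ chambers. The group $\chev_\Psi(\mathbb F_q)$ permutes the apartments and is transitive on the chambers.
\item An apartment containing a chamber $D$ and a vertex $v$ contains every shortest gallery (sequence of adjacent chambers) from $D$ to $v$. Hence two apartments that share a chamber have connected intersection.
\item A face $\sigma$ of cotype $J$ has $m_\Delta(\sigma)=\sum_{w\in W_J}q^{\ell(w)}$. If $\sigma\in\Delta^0$, then $m_{\Delta^0}(\sigma)=q^{\ell(w_J)}$.
\end{enumerate}
\end{fact}

The first number in (iii) is the index $[P_J:B]$, given by the Bruhat decomposition. For the second, the unipotent radical $U$ of $B$ acts simply transitively on the chambers of $\Delta^0$. So $m_{\Delta^0}(\sigma)$ is the order of $U\cap w_SP_Jw_S^{-1}$, which is a maximal unipotent subgroup of a Levi factor of $w_SP_Jw_S^{-1}$.

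\subsection{Congruence KMS complexes}\label{subsec:kms}

Let $\mathring\Phi$ be an irreducible root system of rank $n\geq3$, with simple roots $\alpha_1,\dots,\alpha_n$ and highest root $\gamma$, and write $\chev=\chev_{\mathring\Phi}$. Let $K$ be a finite field of odd characteristic $p$ and order $q\geq5$. Inside $\chev(K[t])$ put
\[
U_0=\{x_{-\gamma}(at):a\in K\},\qquad U_j=\{x_{\alpha_j}(a):a\in K\}\quad(1\leq j\leq n),
\]
\[
H_i=\langle U_j:j\neq i\rangle\quad(0\leq i\leq n),\qquad \II=\langle H_0,\dots,H_n\rangle .
\]
Let $f\in K[t]$ be irreducible of degree at least $2$. Put $F=K[t]/(f)$ and $G=\chev(F)$, and let $\pi\colon\II\to G$ be reduction modulo $f$.

\begin{definition}
The \emph{congruence KMS complex} $X=X(\mathring\Phi,K,f)$ has vertex set $\bigsqcup_{i=0}^nG/\pi(H_i)$. Write $v_i(g)=g\pi(H_i)$ for the vertex of type $i$ given by $g\in G$. The faces of $X$ are the subsets of the chambers $\{v_0(g),\dots,v_n(g)\}$, $g\in G$.
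\end{definition}

Set $R_\alpha=K[t]$ for positive roots $\alpha$, and $R_\alpha=tK[t]$ for negative ones. The following theorem collects what we need from \cite{GV}.

\begin{theorem}[\cite{GV}]\label{thm:structure}
\leavevmode
\begin{enumerate}
\item The groups $H_i$ are finite. The link of a vertex of type $i$ is isomorphic to the opposite complex of a Chevalley group of rank $n$ over $K$, whose diagram is the extended Dynkin diagram of $\mathring\Phi$ with the node $i$ removed.
\item There is an absolute constant $c_0$ such that $X$ is a $\frac{2}{\sqrt q}$-local spectral expander whenever $q\geq c_0n^2$.
\item We have $\II=\langle x_\alpha(b):\alpha\in\mathring\Phi,\ b\in R_\alpha\rangle$, and $\II$ is the free product of the $H_i$ amalgamated along their pairwise intersections.
\end{enumerate}
\end{theorem}

Part (i) is in \cite[Section 3.2]{GV}, and part (ii) is \cite[Theorem 4.3]{GV}. Part (iii) says that $\II$ is the Kac--Moody--Steinberg group of the extended diagram. It is \cite[Propositions 3.8 and 5.11]{GV} combined with \cite[Theorem 7.90]{Mar18}, and it goes back to \cite{Tit,AM}.

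\section{Vanishing of first cohomology}\label{sec:vanishing}

We keep the notation of Section~\ref{subsec:kms} and put $N=\ker\pi$. We first find generators of $N$, and then show that the only obstruction to a cocycle being a coboundary is a homomorphism $N\to\Lambda$.

\subsection{The congruence kernel}

\begin{lemma}\label{lem:kernel}
The map $\pi\colon\II\to G$ is onto, and $N$ is generated by elements of order $p$.
\end{lemma}

\begin{proof}
Let $M$ be the subgroup generated by the elements of order $p$ in $N$. It is normal in $\II$, and it contains $x_\alpha(b)$ for every $b\in R_\alpha\cap(f)$.

Since $t\neq0$ in the field $F$, every $a\in F$ has a lift $\hat a\in tK[t]$. Put $y_\alpha(a)=x_\alpha(\hat a)M\in\II/M$. If $b\in R_\alpha$ is any lift of $a$, then $b-\hat a\in R_\alpha\cap(f)$, so $x_\alpha(b)M=y_\alpha(a)$. Thus $y_\alpha(a)$ does not depend on the lift, and by Theorem~\ref{thm:structure}(iii) these elements generate $\II/M$. They satisfy the relations \eqref{eq:relations}, because the $x_\alpha(\hat a)$ do and $tK[t]$ is closed under sums and products.

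By Theorem~\ref{thm:steinberg} there is a surjection $G\to\II/M$ with $x_\alpha(a)\mapsto y_\alpha(a)$. Its composite with the map $\II/M\to G$ induced by $\pi$ is the identity of $G$. Hence both maps are isomorphisms, so $\pi$ is onto and $N=M$.
\end{proof}

\subsection{From cocycles to homomorphisms}

The next proof is a direct form of the usual correspondence between amalgams and coverings; compare \cite{Tit,AH} and \cite[Theorem 3.1]{KOW}.

\begin{theorem}\label{thm:vanishing}
If $\Lambda$ has no element of order $p$, then $H^1(X,\Lambda)$ is trivial.
\end{theorem}

\begin{proof}
Let $\phi$ be a cocycle. Consider the set of its trivializations over single chambers,
\[
P=\bigl\{(g,s)\in G\times\Lambda^{n+1}:\ \phi(v_i(g),v_j(g))=s_is_j^{-1}\text{ for all }i\neq j\bigr\}.
\]
As $\phi$ is a cocycle, for given $g$ and $i$ the coordinate $s_i$ can be chosen freely, and it determines the others by $s_j=\phi(v_j(g),v_i(g))s_i$. So $H_i$ acts on $P$ from the right by
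\[
(g,s)\cdot h=(g\pi(h),s'),\qquad\text{where }s'_i=s_i .
\]
If $h\in H_i\cap H_j$, then $g$ and $g\pi(h)$ give the same vertices of types $i$ and $j$, so also $s_j'=s_j$. Thus the actions of $H_i$ and $H_j$ agree on $H_i\cap H_j$. By Theorem~\ref{thm:structure}(iii) they extend to an action of $\II$. Like the action of each $H_i$, it commutes with the maps $(g,s)\mapsto(g,sc)$, where $c\in\Lambda$ multiplies every coordinate on the right.

Fix $z=(1,s)\in P$. For $u\in N$ we have $z\cdot u=(1,s\rho(u)^{-1})$ for a unique $\rho(u)\in\Lambda$, and the commutation just noted shows that $\rho\colon N\to\Lambda$ is a homomorphism. By Lemma~\ref{lem:kernel} and the assumption on $\Lambda$, it is trivial.

So $N$ fixes $z$, and the orbit $z\cdot\II$ contains exactly one point $(g,s(g))$ for each $g\in G$. By the definition of the action, $s_i(g\pi(h))=s_i(g)$ for $h\in H_i$. Therefore $\psi(v_i(g))=s_i(g)$ is a well-defined $0$-cochain, and $\phi=d\psi$ by the definition of $P$.
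\end{proof}

\section{Non-Abelian expansion of opposite complexes}\label{sec:opposite}

In this section $\Lambda$ is an arbitrary group, and $\Delta$ is the building of a Chevalley group of rank $r\geq3$ over $\mathbb F_q$, possibly reducible, with Weyl group $W$. We bound the expansion of $\Delta$ and then transfer the bound to $\Delta^0$.

\subsection{Averaging over apartments}

\begin{lemma}\label{lem:building}
We have $h^1_{\cb}(\Delta,\Lambda)\geq\dfrac1{\binom r3|W|}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a $1$-cochain. Call an apartment \emph{good} if it contains no violated triangle, and \emph{bad} otherwise. Choose two chambers $C,D$ independently and uniformly, and then choose an apartment $A$ uniformly among those containing both.

The distribution of $A$ is invariant under the Chevalley group, so a uniform chamber of $A$ is a uniform chamber of $\Delta$. On average, such a chamber contains $\binom r3\|d\phi\|$ violated triangles. Since $A$ has $|W|$ chambers,
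\[
\Prob[A\text{ is bad}]\leq\binom r3|W|\,\|d\phi\| .
\]
Fix $D$ such that the same bound holds conditionally on $D$, and fix a vertex $o\in D$.

Let $A'$ be a good apartment containing $D$. It is a sphere of dimension at least $2$, hence simply connected. So $\phi=d\psi_{A'}$ on $A'$, where
\[
\psi_{A'}(v)=\phi(u_k,u_{k-1})\cdots\phi(u_1,u_0)
\]
for any edge path $o=u_0,u_1,\dots,u_k=v$ in $A'$. Any two such apartments have connected intersection by Fact~\ref{fact:building}(ii), so their functions agree wherever both are defined. Hence there is a single $0$-cochain $\psi$ on $\Delta$ with $\phi=d\psi$ on every good apartment containing $D$.

In particular, $\phi=d\psi$ on all edges of $C$ whenever $A$ is good. Given $D$, the chamber $C$ is still uniform, so
\[
\dist(\phi,d\psi)\leq\Prob[A\text{ is bad}\mid D]\leq\binom r3|W|\,\|d\phi\| .\qedhere
\]
\end{proof}

\subsection{Passing to a locally dense subcomplex}

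\begin{lemma}\label{lem:deletion}
Let $Y$ be a finite pure complex of dimension at least $2$, and let $L\subseteq Y$ be a pure subcomplex of the same dimension. Suppose that
\[
m_Y(\tau)\leq(1+\delta)\,m_L(\tau)\qquad\text{for every edge $\tau$ of $L$.}
\]
If $h^1_{\cb}(Y,\Lambda)\geq h>0$, then $h^1_{\cb}(L,\Lambda)\geq h-3\delta$.
\end{lemma}

\begin{proof}
It suffices to prove $\|d\phi\|_L\geq(h-3\delta)\|\phi\|_L$ for every minimal $1$-cochain $\phi$ on $L$. Extend $\phi$ to a cochain $\tilde\phi$ on $Y$ by giving the value $1$ to all edges outside $L$.

Choose a uniform chamber $C$ of $Y$, a uniform triangle $T\subseteq C$ and a uniform edge $\tau\subset T$. Put $\theta=\Prob[C\in L]>0$. The faces $T$ and $\tau$ are distributed according to the weights of $Y$. Conditionally on $C\in L$, they are distributed according to the weights of $L$.

A coboundary on $Y$ restricts to a coboundary on $L$. Counting only the disagreements with $C\in L$ and using the minimality of $\phi$, we get
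\begin{equation}\label{eq:lower}
\dist_Y(\tilde\phi,B^1)\geq\theta\,\|\phi\|_L .
\end{equation}

Next we bound the probability that $\tilde\phi$ violates $T$. The event $C\in L$ contributes $\theta\|d\phi\|_L$. For the event $C\notin L$, note that at least one of the three edges of a violated triangle lies in $\supp\phi$. By hypothesis, each edge of $L$ lies in at most $\delta$ times as many chambers outside $L$ as inside $L$. Therefore
\begin{align*}
\Prob[T\text{ is violated},\ C\notin L]
&\leq3\,\Prob[\tau\in\supp\phi,\ C\notin L]\\
&\leq3\delta\,\Prob[\tau\in\supp\phi,\ C\in L]=3\delta\theta\,\|\phi\|_L .
\end{align*}
Together with \eqref{eq:lower} and the expansion of $Y$, this gives
\[
h\theta\,\|\phi\|_L\leq\|d\tilde\phi\|_Y\leq\theta\,\|d\phi\|_L+3\delta\theta\,\|\phi\|_L .
\]
Dividing by $\theta$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:opposite}
We have $h^1_{\cb}(\Delta^0,\Lambda)\geq\dfrac1{\binom r3|W|}-\dfrac{3|W|}q$.
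\end{theorem}

\begin{proof}
Let $\tau$ be an edge of $\Delta^0$ of cotype $J$. Every element of $W_J$ other than $w_J$ is shorter than $w_J$, so Fact~\ref{fact:building}(iii) gives
\[
m_\Delta(\tau)\leq q^{\ell(w_J)}+|W|\,q^{\ell(w_J)-1}=\Bigl(1+\frac{|W|}q\Bigr)m_{\Delta^0}(\tau).
\]
Apply Lemma~\ref{lem:deletion} with $\delta=|W|/q$ and the bound of Lemma~\ref{lem:building}.
\end{proof}

\section{Cosystolic expansion with non-Abelian coefficients}\label{sec:cosystolic}

It remains to choose the constants. Fix $n\geq3$, let $\omega$ be the largest order of a Weyl group of rank $n$, and put
\[
\beta=\frac1{2\binom n3\omega},\qquad
\varepsilon=\frac{\beta^2}{48},\qquad
q_0=\Bigl\lceil\max\Bigl\{c_0n^2,\ \frac{3\omega}\beta,\ \Bigl(\frac{2e}{\varepsilon}\Bigr)^2\Bigr\}\Bigr\rceil .
\]

\begin{theorem}\label{thm:cosystolic}
Let $X=X(\mathring\Phi,K,f)$, where $\mathring\Phi$ has rank $n$ and $q=|K|\geq q_0$. Then $h^0_{\cb}(X,\Lambda)\geq\varepsilon$ and $h^1_{\cs}(X,\Lambda)\geq\varepsilon$ for every group $\Lambda$.
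\end{theorem}

\begin{proof}
By Theorem~\ref{thm:structure}(i) and Theorem~\ref{thm:opposite}, every vertex link has $h^1_{\cb}\geq2\beta-3\omega/q\geq\beta$. By Theorem~\ref{thm:structure}(ii), $X$ is a $\lambda$-local spectral expander with $\lambda=2/\sqrt q\leq\varepsilon/e$. By Lemma~\ref{lem:cheeger}, $X$ and all its edge links then have $h^0_{\cb}\geq1-\lambda\geq\frac12\geq\beta\geq\varepsilon$. Theorem~\ref{thm:DD} now gives $h^1_{\cs}(X,\Lambda)\geq2\varepsilon-e\lambda\geq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=X(\mathring\Phi,K,f)$. By Theorem~\ref{thm:vanishing} we have $Z^1=B^1$, so $h^1_{\cb}(X,\Lambda)=h^1_{\cs}(X,\Lambda)$. Theorem~\ref{thm:cosystolic} then shows that $X$ is a $(\Lambda,\varepsilon)$ $1$-coboundary expander.

A vertex of type $i$ lies in at most $|H_i|$ chambers, and this bound does not depend on $f$. The number of vertices is at least $|G|/|H_0|\geq q^{\deg f}/|H_0|$, which tends to infinity with $\deg f$.
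\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:cosystolic} uses only that the vertex links are opposite complexes and that $X$ is a $\frac2{\sqrt q}$-local spectral expander. By \cite{GV}, both hold for every $n$-dimensional KMS complex over a large field, whether or not it is a congruence complex. So the proof also gives \cite[Corollary 5.2]{OVb}, without the assumption that the diagram is $n$-classical.
\end{remark}

\begin{remark}
Our constants satisfy $q_0,\varepsilon^{-1}\leq2^{O(n\log n)}$. For the links alone, the cone functions of \cite{OVb} work over smaller fields than Theorem~\ref{thm:opposite} does: $q>2^{2n-1}$ suffices there. The type $A_n$ example in the introduction of \cite{OVb} displays the corresponding link threshold $q>2^{n-1}$, and we make no claim for fields that small. The main theorem of \cite{OVb} leaves $q_0$ unspecified. In both proofs it is governed by the local-to-global theorem, which needs $q^{-1/2}$ to be small compared with the expansion of the links.
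\end{remark}

\end{document}
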